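\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,times,hyperref}
\usepackage[noend]{algorithmic}
\usepackage{algorithm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\opt}{\mathrm{opt}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Ball}{\mathrm{Ball}}
\newcommand{\PLP}{P_{\mathrm{LP}}}
\newcommand{\mcm}{\textsc{MCM}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}

\title{Polylogarithmic Multicommodity Multicast\\via Shallow Connective Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a polylogarithmic approximation algorithm for \textit{minimum-time multicommodity multicast} (\mcm{}) in general undirected graphs. An instance of \mcm{} consists of a graph and $k$ source--sink pairs. In each step we choose a matching, and matched vertices exchange everything they know. Every sink must learn the message of its source in as few steps as possible. Nikzad and Ravi introduced the problem in 2014 and gave a $2^{O(\log\log k\sqrt{\log k})}$-approximation. To our knowledge, polylogarithmic ratios for arbitrary pairs were known only in graphs that exclude a fixed minor. Our algorithm is deterministic and has ratio $O(\log^3k/(\log\log k)^2)$. It also approximates the \textit{minimum poise} subgraph, which keeps both the degrees and the source--sink distances small, within $O(\log^2k/\log\log k)$. Both guarantees hold against the natural linear relaxation.

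We start from an idea in online degree-bounded network design: a demand may use earlier demands as free edges, provided that it pays in full for everything else it buys. This controls degrees but not distances, since the free edges can be nested. We show that a single level of nesting suffices. Together with an exponential potential function, this also gives a deterministic \textit{online} algorithm for Steiner forest that meets a cost budget, arbitrary degree bounds and a distance bound, all within polylogarithmic factors.
\end{abstract}

\section{Introduction}

\textit{Information dissemination} in the telephone model has been studied for several decades; see~\cite{HHL88} for the early work. A vertex takes part in at most one call per step, and a call can carry any amount of information. In the \textit{multicast} problem, one source has to inform $k$ terminals in an $n$-vertex graph as quickly as possible. Ravi~\cite{Ravi94} (FOCS'94) related the optimal time to the \textit{poise} of a tree, which combines its maximum degree and its diameter, and obtained the first polylogarithmic approximation. Bar-Noy, Guha, Naor and Schieber~\cite{BGNS00} (STOC'98) improved the ratio to $O(\log k)$. Elkin and Kortsarz gave a combinatorial logarithmic approximation and a hardness of $3-\epsilon$~\cite{EK05} (STOC'02), and later reached the ratio $O(\log k/\log\log k)$~\cite{EK06} (SODA'03).

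Nikzad and Ravi~\cite{NR14} (ICALP'14) introduced \textit{multicommodity multicast} (\mcm{}), in which each of $k$ demands has its own source and its own sink. It generalizes multicast in the way that Steiner forest generalizes Steiner tree. They gave a $2^{O(\log\log k\sqrt{\log k})}$-approximation and related the problem to finding a subgraph of small poise. Iglesias, Rajaraman, Ravi and Sundaram~\cite{IRRS18} (LATIN'18) bounded the integrality gap of the poise relaxation by $O(\log k)$ for a single source. Using shortest-path separators, they obtained an $O(\log^3k\log n/\log\log n)$-approximation for \mcm{} in planar graphs, and a polylogarithmic one in minor-free graphs. These works leave open whether \mcm{} has a polylogarithmic approximation in general graphs, and whether the relaxation has a polylogarithmic gap for arbitrary pairs. We know of no later improvement on either question.

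Each of the two ingredients of poise is well understood on its own. For Steiner forest with degree bounds, Lau and Singh~\cite{LS13} (STOC'08) lose a factor of two in the cost and an additive constant in the degrees. For Steiner forest with a distance bound, Haeupler, Hershkowitz and Zuzic~\cite{HHZ21} (STOC'21) give polylogarithmic bicriteria algorithms, both offline and online. The first result says nothing about distances, and the second says nothing about degrees.

Our starting point is the online algorithm of Dehghani, Ehsani, Hajiaghayi, Liaghat, R\"acke and Seddighin~\cite{DEHLRS16} (ICALP'16) for weighted degree-bounded Steiner forest. There, a new demand treats every earlier demand as a free virtual edge, and is charged for all real edges it uses, including those bought before. Their \textit{connective lists} show that this accounting loses only a polylogarithmic factor. The demands can then be handled one at a time, with an exponential potential in the style of Aspnes \textit{et al.}~\cite{AAFPW97} (JACM'97) enforcing the degree bounds. That paper does not consider distances or schedules. We adapt its idea to both.

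\subsection{Our Results and Techniques}

Let $\opt$ be the length of a shortest feasible schedule. The \textit{poise} of a subgraph $H$ is the larger of its maximum degree and $\max_i\dist_H(s_i,t_i)$.\footnote{Poise is often defined as the sum of these two numbers. This changes our ratios by a factor of at most two.} Let $P^*$ be the minimum poise, and let $\PLP$ be its fractional relaxation, defined in Section~\ref{sec:prelim}. We have $\PLP\le P^*\le\opt$. Our main result answers the first question above.

\begin{theorem}\label{thm:mcm}
There is a deterministic polynomial-time algorithm that, given an undirected graph and $k$ demands, finds a feasible schedule of length
\[
O\Big(\frac{\log^3k}{(\log\log k)^2}\Big)\cdot\PLP\;\le\;O\Big(\frac{\log^3k}{(\log\log k)^2}\Big)\cdot\opt\enspace.
\]
\end{theorem}

This ratio is also better than the one for planar graphs in~\cite{IRRS18}. The same algorithm answers the second question.

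\begin{theorem}\label{thm:poise}
There is a deterministic polynomial-time algorithm that finds a subgraph of poise $O(\log^2k/\log\log k)\cdot\PLP$. In particular, the integrality gap of the multicommodity poise relaxation is $O(\log^2k/\log\log k)$.
\end{theorem}

A simple example in Appendix~\ref{app:lower} shows that, against $\PLP$, a factor of $\Omega(\log k)$ is unavoidable in Theorem~\ref{thm:mcm} and a factor of $\Omega(\log k/\log\log k)$ in Theorem~\ref{thm:poise}. We do not determine the exact exponents.

Our approach extends to edge costs, non-uniform degree bounds and online arrivals. Here the graph, the costs $c$, the degree bounds $b_v$, a distance bound $D$ and a budget $B$ are given in advance. Each demand must be connected when it arrives, and edges are never removed.

\begin{theorem}\label{thm:online}
There is a deterministic polynomial-time online algorithm with the following guarantee. Suppose that some subgraph, or even some fractional solution, has cost at most $B$, has degree at most $b_v$ at every vertex $v$, and joins every demand by a path of at most $D$ edges. Then the algorithm maintains a subgraph of cost $O(\log^2n)B$ and degrees $O(\log^3n)b_v$ in which every demand that has arrived is joined by a path of $O(\log^2n)D$ edges.
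\end{theorem}

The proofs have two parts. We first identify a restricted use of virtual edges that preserves distances. We then show how to build it within the degree bounds.

\paragraph{Keeping the connective structure shallow}
A virtual edge in a connective list stands for a route that may itself contain virtual edges. Lengths can therefore multiply at each level of nesting. We allow only one level. The terminals are grouped into clusters of small diameter, and a few demands, called \textit{relays}, receive real paths of their own. Every other demand travels through a logarithmic number of clusters and relays. A girth argument shows that $m$ clusters need only about $m$ relays.

\paragraph{Expensive demands have few clusters}
It remains to pay for the relays. Give the edges prices under which the optimal solution has constant total price. If a demand has a short path of price about $1/m$, then we can afford about $m$ relays like it. If all its short paths have at least this price, then the optimal solution spends a price of about $1/m$ near each of its endpoints. The endpoints of all such demands therefore fit into $O(m)$ clusters. These two bounds match. Online, the prices come from an exponential potential. Offline, a small maximal packing of disjoint paths can play their role, which gives bounds that depend on $k$ alone.

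\medskip
Several ingredients are known, and we state their origin here.
\begin{itemize}
\item The girth argument is that of the greedy spanner~\cite{ADDJS93} and of online Steiner forest~\cite{AAB96}. Online nets at geometric scales appear in~\cite{BC97}, and are combined with spanners in~\cite{GRTU17}. The potential argument follows~\cite{AAFPW97,DEHLRS16}.
\item Halving a set of terminals by a path packing and a $b$-matching, as in Lemma~\ref{lem:round}, adapts the single-source technique of~\cite{EK05,NR14}.
\item The closest work is~\cite{NR14}, which already combines sparsification of the demands, packings of short paths and single-source multicast. It recurses on modified demands, so its losses multiply across the levels of the recursion. We never modify a demand, and we build the clusters afresh at every scale. Each scale is compared with the original optimum, so the losses add.
\end{itemize}

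\subsection{Preliminaries}\label{sec:prelim}

Let $G=(V,E)$ be a simple undirected graph with $n$ vertices. A \textit{demand} is a pair $(s_i,t_i)$ of distinct vertices in the same component of $G$. Its endpoints are \textit{terminals}. Distances count edges, and $\delta(v)$ is the set of edges at $v$. Asymptotic bounds in $k$ are stated for $k\ge4$.

A \textit{schedule} $\Gamma$ is a sequence of matchings, and $|\Gamma|$ is its length. It \textit{joins $u$ to $v$} if there is a walk from $u$ to $v$, possibly empty, whose edges are taken from matchings with strictly increasing indices. In that case $v$ ends up with everything that $u$ knew at the start. A schedule is \textit{feasible} if it joins $s_i$ to $t_i$ for every $i$. We use three immediate facts.
\begin{itemize}
\item If $\Gamma$ joins $u$ to $v$ and $\Gamma'$ joins $v$ to $w$, then the concatenation $\Gamma\Gamma'$ joins $u$ to $w$.
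\item If $\Gamma$ joins $u$ to $v$, then its reversal joins $v$ to $u$.
\item The union of the matchings of $\Gamma$ has maximum degree at most $|\Gamma|$. If $\Gamma$ joins $u$ to $v$, then their distance in this union is at most $|\Gamma|$. In particular, $P^*\le\opt$.
\end{itemize}

Let $c\ge0$ be edge costs, let $B>0$, and let $D$ and all $b_v$ be positive integers. Write $\cR_i$ for the set of simple $s_i$--$t_i$ paths with at most $D$ edges. A \textit{fractional solution} is a pair $x,f\ge0$ that satisfies the following constraints.
\begin{align}
\forall v\in V&\qquad\sum_{e\in\delta(v)}x_e\le b_v\enspace.\label{lp:deg}\\
&\qquad\sum_{e\in E}c(e)x_e\le B\enspace.\label{lp:cost}\\
\forall i&\qquad\sum_{R\in\cR_i}f_i(R)=1\enspace.\label{lp:flow}\\
\forall i,\ \forall e\in E&\qquad\sum_{R\in\cR_i:\,e\in R}f_i(R)\le x_e\enspace.\label{lp:cap}
\end{align}
We define $\PLP$ as the least positive integer $P$ for which a fractional solution exists with $c=0$, $D=P$ and $b_v=P$ for all $v$. Clearly $\PLP\le P^*\le n$. One may instead bound only the average number of edges under each $f_i$ by $P$, as in~\cite{IRRS18}. Then paths with at most $2P$ edges carry at least half of each flow, so doubling $x$ gives a solution in our sense for $2P$. The two relaxations thus agree up to a constant factor. We use fractional solutions only in the analysis.

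\subsection{Overview of the Paper}
Section~\ref{sec:structure} defines relay systems, our shallow form of connective lists. Section~\ref{sec:online} builds them online with an exponential potential. Section~\ref{sec:offline} builds them offline with packings. Section~\ref{sec:together} derives the three theorems. The appendices contain the lower bound for the relaxation and the standard girth computation.

\section{Finding the Right Connective Structure}\label{sec:structure}

In this section we define the structure that both algorithms construct. We show that it needs few real paths, and that it yields short routes and short schedules. Fix an integer $g\ge1$ and let $\sigma=2g-1$.

\begin{definition}
Let $\cD$ be a set of demands. A \textit{relay system} for $\cD$ consists of a set of clusters, a map $a$ from the terminals of $\cD$ to the clusters, and a subset of $\cD$ whose members are called \textit{relays}. Each relay $(s,t)$ comes with an $s$--$t$ path in $G$.

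The \textit{relay graph} $K$ has the clusters as vertices, and has an edge $a(s)a(t)$ for each relay $(s,t)$. A demand $(s,t)\in\cD$ is \textit{served} if $\dist_K(a(s),a(t))\le\sigma$.
\end{definition}

The system is \textit{greedy} if the relays are added one at a time, each of them is unserved just before it is added, and $a(u)$ never changes once it is defined. Terminals and clusters may be added along the way. A served demand stays served, and every relay is served.

\begin{lemma}\label{lem:sparse}
A greedy relay system with $m$ clusters has at most $m(m^{1/g}+1)$ relays.
\end{lemma}

The proof is in Appendix~\ref{app:girth}. The next lemma turns a relay system into paths and into a schedule.

\begin{lemma}\label{lem:use}
Consider a relay system and a served demand $(s,t)$.
\begin{enumerate}
\item[(i)] Suppose that a subgraph $H$ contains all relay paths, that each of them has at most $D$ edges, and that any two terminals of one cluster are within distance $\rho$ in $H$. Then $\dist_H(s,t)\le(\sigma+1)\rho+\sigma D$.
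\item[(ii)] Suppose that a schedule $\Gamma$ joins $u$ to $u'$ whenever $a(u)=a(u')$, and that a schedule $\Xi$ joins the endpoints of every relay in both directions. Then $\Gamma(\Xi\Gamma)^\sigma$ joins $s$ to $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a path in $K$ from $a(s)$ to $a(t)$ with $q\le\sigma$ edges. Let $(u_1,v_1),\dots,(u_q,v_q)$ be its relays, oriented along the path, and put $v_0=s$ and $u_{q+1}=t$. Then $a(v_i)=a(u_{i+1})$ for $0\le i\le q$. So we can go from $s$ to $t$ by $q+1$ moves inside clusters that alternate with $q$ moves along relays. Both statements follow.
\end{proof}

\section{Online Degree- and Distance-Bounded Steiner Forests}\label{sec:online}

In this section we give the algorithm for Theorem~\ref{thm:online}. Fix a fractional solution $(x,f)$ for the whole sequence of demands. We ignore repeated pairs, so there are at most $n^2$ demands. Let
\[
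J=\lceil2\log_2n\rceil,\qquad g=\lceil\log_2n\rceil,\qquad\Lambda=6(J+1)(J+11)+1,\qquad\eta=\frac1{2\Lambda}\enspace.
\]

The algorithm buys paths. As in~\cite{DEHLRS16}, each path is charged in full even if it overlaps earlier ones. The \textit{load} $\ell_v$ is the sum of $\deg_R(v)$ over all purchases $R$. We define vertex weights, a potential and edge prices by
\[
y_v=\frac1n\Big(1+\frac{\eta}{b_v}\Big)^{\ell_v},\qquad\Phi=\sum_{v\in V}y_v,\qquad p(uv)=\frac{c(uv)}B+\frac{y_u}{b_u}+\frac{y_v}{b_v}\enspace.
\]
Loads and prices are frozen while a demand is processed, and are updated afterwards. Prices are positive and never decrease. Initially $\Phi=1$. Constraints \eqref{lp:deg} and \eqref{lp:cost} give
\begin{equation}\label{eq:price}
\sum_{e\in E}p(e)x_e\le1+\Phi\enspace.
\end{equation}
Let $d_h(u,v)$ be the least price of a $u$--$v$ path with at most $h$ edges, or $\infty$ if there is none. It can be computed by the Bellman--Ford algorithm.

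Demands are divided into classes $j=0,\dots,J$ according to their price on arrival. Class $j$ has its own sets $N_{j,J},N_{j,J-1},\dots,N_{j,j}$, which we call \textit{nets}, and its own partial maps $\pi_{j,i}\colon V\to N_{j,i}$. It also has its own relay system, whose clusters are the members of $N_{j,j}$. All of these start empty.

\begin{algorithm}[h]
\textbf{Procedure} $\textsc{Climb}_j(u)$\textbf{:}
\begin{algorithmic}[1]
\FOR{$i=J,J-1,\dots,j$}
\IF{$\pi_{j,i}(u)$ is undefined}
\IF{some $q\in N_{j,i}$ has $d_{2D}(u,q)\le2^{-i}$}
\STATE Buy a path that attains $d_{2D}(u,q)$, and set $\pi_{j,i}(u)\gets q$.
\ELSE
\STATE Add $u$ to $N_{j,i}$, and set $\pi_{j,i}(u)\gets u$.
\ENDIF
\ENDIF
\STATE $u\gets\pi_{j,i}(u)$.
\ENDFOR
\RETURN $u$.
\end{algorithmic}
\textbf{When a demand $(s,t)$ arrives:}
\begin{algorithmic}[1]
\STATE Let $\lambda=d_D(s,t)$, and let $R$ be a path that attains it.
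\IF{$\lambda\le2^{-J}$}
\STATE Buy $R$.
\ELSE
\STATE Assign the demand to the least class $j\ge0$ with $\lambda>2^{-j}$.
\STATE $a_j(s)\gets\textsc{Climb}_j(s)$ and $a_j(t)\gets\textsc{Climb}_j(t)$.
\STATE If $(s,t)$ is unserved in class $j$, buy $R$ and make $(s,t)$ a relay with path $R$.
\ENDIF
\STATE Update the loads and the prices.
\end{algorithmic}
\caption{}\label{alg:online}
\end{algorithm}

A value $\pi_{j,i}(u)$ never changes once it is defined. Hence $a_j(u)$ never changes, and the relay system of every class is greedy. The main step of the analysis bounds the size of the nets.

\begin{lemma}\label{lem:net}
Suppose that $\Phi\le2$ when a demand $(s,t)$ arrives. Then $d_D(s,t)\le3$. Moreover, after this demand is processed, $|N_{j,i}|\le6\cdot2^i$ for all $0\le j\le i\le J$.
\end{lemma}
\begin{proof}
We use the prices that are in force while $(s,t)$ is processed. By \eqref{lp:cap} and \eqref{eq:price}, the flow paths of $(s,t)$ have average price at most $3$. This proves the first claim.

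Let $N=N_{j,i}$ and $\theta=2^{-i-1}$. Prices never decrease, so the following two properties hold at the current prices.
\begin{enumerate}
\item[(a)] Any two distinct $u,u'\in N$ have $d_{2D}(u,u')>2\theta$. This was true when the later one was inserted.
\item[(b)] Each $u\in N$ is an endpoint of a demand of class $j$. All flow paths of that demand have price greater than $2^{-j}\ge2\theta$.
\end{enumerate}
View each edge $e$ as a line segment of length $p(e)$. For each $u\in N$ fix one demand as in (b), and orient its flow paths away from $u$. The \textit{prefix} of such a path is its initial portion of length $\theta$, which may end inside an edge. Let $I_u$ be the union of these prefixes, and let $|I_u\cap e|$ be the length of its part in $e$. The flow has value one, and at most $x_e$ of it uses $e$. Therefore
\begin{equation}\label{eq:prefix}
\theta\le\sum_{e\in E}x_e\,|I_u\cap e|\enspace.
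\end{equation}

We claim that the sets $I_u$ are pairwise disjoint. Suppose that a prefix from $u$ meets a prefix from $u'\ne u$. If they share a vertex, then together they contain a $u$--$u'$ walk. Otherwise they enter some edge from opposite ends and together cover it, and again they contain a $u$--$u'$ walk. In both cases the walk has at most $2D$ edges and price at most $2\theta$. This contradicts (a).

Summing \eqref{eq:prefix} over $u\in N$ now gives $|N|\theta\le\sum_ep(e)x_e\le3$.
\end{proof}

The \textit{payment} for a purchase is the price of the path at the time it is bought.

\begin{lemma}\label{lem:payment}
Suppose that $\Phi\le2$ at the arrival of each of the first $\tau$ demands. Then the payments made for these demands sum to at most $\Lambda$.
\end{lemma}
\begin{proof}
Demands with $\lambda\le2^{-J}$ pay at most $n^22^{-J}\le1$ in total.

Fix $j$ and $i$. Iteration $i$ of $\textsc{Climb}_j$ buys at most one path for each vertex that ever reaches this iteration, and pays at most $2^{-i}$ for it. For $i=J$ there are at most $n\le2^J$ such vertices. For $i<J$ they all lie in $N_{j,i+1}$, so there are at most $12\cdot2^i$ of them by Lemma~\ref{lem:net}. Each of the $(J+1)(J+2)/2$ pairs $(j,i)$ thus pays at most $12$.

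Class $j$ has $m\le\min\{n,6\cdot2^j\}$ clusters. Since $m^{1/g}\le2$, Lemma~\ref{lem:sparse} shows that it has at most $18\cdot2^j$ relays. Each of them pays at most $3\cdot2^{-j}$. For $j=0$ this follows from Lemma~\ref{lem:net}, and for $j\ge1$ from the minimality of $j$. So the relays of one class pay at most $54$.

The total is at most $1+6(J+1)(J+2)+54(J+1)=\Lambda$.
\end{proof}

\begin{lemma}\label{lem:potential}
At all times $\Phi\le2$.
\end{lemma}
\begin{proof}
One demand causes at most $2J+3$ purchases. It therefore raises $\ell_v$ by some $\Delta_v\le4J+6$, and $\eta\Delta_v/b_v\le1$. Since $e^z-1\le2z$ for $z\in[0,1]$, the potential grows by at most
\[
\sum_{v\in V}y_v\big(e^{\eta\Delta_v/b_v}-1\big)\le2\eta\sum_{v\in V}\frac{y_v\Delta_v}{b_v}\enspace.
\]
The price of a path $R$ is $c(R)/B+\sum_vy_v\deg_R(v)/b_v$. So the growth is at most $2\eta$ times the payments for this demand.

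We now use induction on $\tau$. If $\Phi\le2$ at the first $\tau$ arrivals, then Lemma~\ref{lem:payment} gives $\Phi\le1+2\eta\Lambda=2$ after the $\tau$-th update.
\end{proof}

\section{Replacing Prices by Packings}\label{sec:offline}

In this section we give the algorithm for Theorems~\ref{thm:mcm} and~\ref{thm:poise}. In Section~\ref{sec:online}, a high price certified that the endpoints of a demand fit into few clusters. Offline we can use a simpler certificate, namely a small family of paths that the demand cannot avoid.

Fix an integer $P\ge\PLP$, and a fractional solution $(x,f)$ with $D=P$ and $b_v=P$ for all $v$. A path is \textit{short} if it has at most $P$ edges. A single vertex counts as a short path. Let
\[
h=\lfloor\log_2(2k)\rfloor+1,\qquad\beta=\lceil\sqrt h\,\rceil\ge2,\qquad g=\lceil\log_\beta(2k)\rceil,\qquad r=\beta(\beta+1)+1\enspace.
\]
Then $h$ and $r$ are $O(\log k)$, and $g=O(\log k/\log\log k)$.

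\begin{definition}
A \textit{packing} is a family $\cQ$ of vertex-disjoint short paths. It \textit{blocks} a demand $(s,t)$ if every short $s$--$t$ path in $G$ meets the vertex set $V(\cQ)$.
\end{definition}

Our first goal is to group the endpoints of blocked demands into $|\cQ|$ clusters. The basic piece is a \textit{comb}. This is a tree formed by a path of at most $2P$ edges, called its \textit{body}, and by further paths, called \textit{legs}. Each leg has at most $P+1$ edges and meets the body only in its last vertex. The legs are disjoint outside the body, and at most $P$ of them end at any one vertex.

\begin{lemma}\label{lem:comb}
For every family of vertex-disjoint combs there is a schedule of length $8P$ that joins $u$ to $v$ whenever $u$ and $v$ lie on the same comb.
\end{lemma}
\begin{proof}
Orient each leg towards its body, and orient each body arbitrarily. In the first $P$ steps, every leg activates all its edges except the last, one at a time and in order. In the next $P$ steps, every body vertex activates the last edges of its legs, one at a time. In the next $2P$ steps, every body activates its edges, one at a time and in order. Each of these $4P$ steps is a matching. Together they join every vertex of a comb to the last vertex of its body. We finish by appending their reversal.
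\end{proof}

\begin{lemma}\label{lem:round}
Let $\cQ$ be a packing, and let $A\subseteq V\setminus V(\cQ)$ consist of endpoints of demands that $\cQ$ blocks. In polynomial time we can find vertex-disjoint combs that cover $A$, such that every path of $\cQ$ is a body, and every other body has two distinct vertices of $A$ as its ends.
\end{lemma}
\begin{proof}
Start with the paths of $\cQ$ as bodies, and let $Z$ always denote the set of body vertices. As long as $G-Z$ contains a path of at most $2P$ edges between two distinct vertices of $A$, add such a path as a new body.

Consider the final set $Z$. For $u\in A\setminus Z$, let $\Ball(u)$ be the set of vertices within distance $P$ of $u$ in $G-Z$. These balls are pairwise disjoint, since otherwise another body could be added.

We want to assign each $u\in A\setminus Z$ to a vertex of $Z$ that has a neighbor in $\Ball(u)$, with at most $P$ terminals assigned to any vertex. For each $u$ fix a blocked demand with endpoint $u$, and orient its flow paths away from $u$. They are short, so all of them meet $V(\cQ)\subseteq Z$. Let $\varphi(u,z)$ be the amount of this flow whose first vertex in $Z$ is $z$. Then $\sum_z\varphi(u,z)=1$. The flow counted by $\varphi(u,z)$ enters $z$ on edges from $\Ball(u)$. By \eqref{lp:cap}, the disjointness of the balls, and \eqref{lp:deg}, every $z\in Z$ satisfies
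\[
\sum_{u\in A\setminus Z}\varphi(u,z)\;\le\sum_{u\in A\setminus Z}\ \sum_{v\in\Ball(u):\,vz\in E}x_{vz}\;\le\sum_{e\in\delta(z)}x_e\;\le\;P\enspace.
\]
So $\varphi$ is a fractional assignment of the required kind. By the integrality of bipartite flows there is an integral one, and a maximum flow computation finds one without knowledge of $\varphi$.

If $u$ is assigned to $z$, take a shortest path in $G-Z$ from $u$ to a neighbor of $z$ in $\Ball(u)$, and append the edge to $z$. This is the leg of $u$. It has at most $P+1$ edges, and all its vertices except $z$ lie in $\Ball(u)$. Hence the bodies and the legs form vertex-disjoint combs that cover $A$.
\end{proof}

The next lemma takes the place of \textsc{Climb} and Lemma~\ref{lem:net}.

\begin{lemma}\label{lem:cluster}
Let $\cQ$ be a packing that blocks every demand in a set $\cD$, and let $U$ be the set of terminals of $\cD$. In polynomial time we can find a map $a\colon U\to\cQ$ and a schedule $\Gamma$ of length $16Ph$ that joins $u$ to $u'$ whenever $a(u)=a(u')$.
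\end{lemma}
\begin{proof}
Let $A_1=U\setminus V(\cQ)$. In round $i=1,\dots,h$, apply Lemma~\ref{lem:round} to $\cQ$ and $A_i$, and let $\Gamma_i$ be the schedule of Lemma~\ref{lem:comb} for the resulting combs. For each comb whose body is not in $\cQ$, choose one end of the body as its \textit{leader}. Let $A_{i+1}$ be the set of leaders. Then $A_{i+1}\subseteq A_i$, so Lemma~\ref{lem:round} applies in the next round. Also $|A_{i+1}|\le|A_i|/2$. Since $|A_1|\le2k<2^h$, we get $A_{h+1}=\emptyset$.

If $u\in U$ lies on a path of $\cQ$, let $a(u)$ be that path. Otherwise put $u_1=u$ and proceed as follows. If in round $i$ the vertex $u_i\in A_i$ lies on a comb with body $Q\in\cQ$, then set $a(u)=Q$ and stop. If not, let $u_{i+1}$ be the leader of its comb. This process stops because $A_{h+1}=\emptyset$.

The schedule $\Gamma_i$ joins $u_i$ and $u_{i+1}$ in both directions. In the round where the process stops, it joins $u_i$ and every vertex of $a(u)$ in both directions. For $u\in V(\cQ)$ the latter already holds for $u$ in round $1$. Hence $\Gamma_1\cdots\Gamma_h$ joins every $u\in U$ to every vertex of $a(u)$, and $\Gamma_h\cdots\Gamma_1$ joins every vertex of $a(u)$ to $u$. We take $\Gamma=\Gamma_1\cdots\Gamma_h\Gamma_h\cdots\Gamma_1$.
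\end{proof}

Algorithm~\ref{alg:offline} works in \textit{stages}, one for each iteration of its outer loop. A stage chooses relays one packing at a time, and stops at the first maximal packing that is small. That packing supplies the clusters of the next stage.

\begin{algorithm}[h]
\textbf{Input:} A graph $G$, $k$ demands, and an integer $P$.

\textbf{Output:} A feasible schedule.
\begin{algorithmic}[1]
\STATE Let $\cD$ be the set of all demands. Let $\cQ$ consist of one single-vertex path for each terminal.
\WHILE{$\cD\ne\emptyset$}
\STATE Compute $a$ and $\Gamma$ for $\cQ$ and $\cD$ by Lemma~\ref{lem:cluster}.
\STATE Start a new relay system for $\cD$ with clusters $\cQ$, map $a$, and no relays.
\REPEAT
\STATE $\cP\gets\emptyset$.
\WHILE{some unserved $(s,t)\in\cD$ has a short $s$--$t$ path $R$ in $G-V(\cP)$}
\STATE Add $R$ to $\cP$, and make $(s,t)$ a relay with path $R$.
\ENDWHILE
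\UNTIL{$|\cP|\le|\cQ|/\beta$}
\STATE Form $\Xi$: for each packing of this stage in turn, activate the edges of its paths in order during $P$ steps, and then in reverse order during $P$ steps.
\STATE Append $\Gamma(\Xi\Gamma)^\sigma$ to the output.
\STATE Remove the served demands from $\cD$, and set $\cQ\gets\cP$.
\ENDWHILE
\end{algorithmic}
\caption{}\label{alg:offline}
\end{algorithm}

\begin{lemma}\label{lem:stages}
At the start of every stage, $\cQ$ is a packing that blocks every demand in $\cD$. Each stage builds at most $r$ packings, and there are at most $g+1$ stages.
\end{lemma}
\begin{proof}
The initial packing contains all terminals, so it blocks every demand. When a stage ends, no unserved demand has a short path that avoids the last packing $\cP$. So $\cP$ blocks all demands that remain, which proves the first claim.

Initially $|\cQ|\le2k\le\beta^g$, and each stage divides $|\cQ|$ by at least $\beta$. Consider a stage with $m=|\cQ|$. Every demand has a short path, so the empty packing blocks no demand, and $m\ge1$. It follows that there are at most $g+1$ stages.

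The relay system of the stage is greedy, and $m^{1/g}\le\beta$. By Lemma~\ref{lem:sparse} it has at most $(\beta+1)m$ relays. Every packing of the stage except the last contributes more than $m/\beta$ relays. Hence there are at most $\beta(\beta+1)+1=r$ packings.
\end{proof}

\section{Putting Everything Together}\label{sec:together}

In this section we combine Lemma~\ref{lem:use} with the two constructions. We first remove the assumption that a suitable $P$ is known. Run Algorithm~\ref{alg:offline} for $P=1,2,\dots,n$, and abort a run if some demand has no short path, or if an assignment in Lemma~\ref{lem:round} does not exist. These are the only two facts for which Section~\ref{sec:offline} uses the fractional solution. So all its bounds hold for any run that is not aborted, and the run with $P=\PLP$ is not aborted. We keep the first successful run, which has $P\le\PLP$. The whole computation consists of polynomially many breadth-first searches and maximum flow computations.

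\begin{proof}[Proof of Theorem~\ref{thm:mcm}]
The paths of a packing are vertex-disjoint, so every step of $\Xi$ is a matching. The schedule $\Xi$ joins the endpoints of every relay of its stage in both directions, and $|\Xi|\le2Pr$ by Lemma~\ref{lem:stages}. Each demand is served in some stage. By Lemmas~\ref{lem:cluster} and~\ref{lem:use}(ii), the part of the output that belongs to this stage joins its source to its sink. The output is therefore feasible. Since $\sigma+1=2g$, its length is at most
\[
(g+1)\cdot2g\cdot(16Ph+2Pr)=O\Big(\frac{\log^3k}{(\log\log k)^2}\Big)\cdot P\enspace.\qedhere
\]
\end{proof}

The same proof covers the model in which a vertex $v$ may take part in $\kappa_v\ge1$ calls per step. We set $b_v=\kappa_vP$ in \eqref{lp:deg} and allow $\kappa_vP$ legs to end at $v$. The vertex still calls all its legs within $P$ steps, and nothing else changes.

\begin{proof}[Proof of Theorem~\ref{thm:poise}]
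Let $H$ consist of all edges that the schedule uses. In one stage, $\Gamma$ contributes at most $16Ph$ to the degree of a vertex, and the packings contribute at most $2r$. Repeating $\Gamma$ and $\Xi$ adds no edges. So $H$ has maximum degree at most $(g+1)(16Ph+2r)$.

Two terminals of one cluster are within distance $|\Gamma|=16Ph$ in $H$. By Lemma~\ref{lem:use}(i), every demand has distance at most $2g(16Ph+P)$ in $H$. Both bounds are $O(\log^2k/\log\log k)\cdot P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:online}]
Let $H$ be the union of the paths bought by Algorithm~\ref{alg:online}, with the parameters of Section~\ref{sec:online}. A path $R$ has price at least $c(R)/B$. Lemmas~\ref{lem:payment} and~\ref{lem:potential} therefore give $c(H)\le\Lambda B=O(\log^2n)B$.

By Lemma~\ref{lem:potential} we have $(1+\eta/b_v)^{\ell_v}\le2n$. Since $\ln(1+z)\ge z/2$ for $z\in[0,1]$,
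\[
\deg_H(v)\le\ell_v\le\frac{2b_v\ln(2n)}{\eta}=O(\log^3n)\,b_v\enspace.
\]

A demand with $\lambda\le2^{-J}$ receives a path of at most $D$ edges. Any other demand is served in its class $j$ as soon as it has been processed. Each terminal $u$ of that class is within distance $2D(J+1)$ of $a_j(u)$ in $H$. Lemma~\ref{lem:use}(i) with $\rho=4D(J+1)$ bounds the distance of the demand by $2g(\rho+D)=O(\log^2n)D$.

Finally, each demand needs polynomially many Bellman--Ford computations. The loads are polynomially bounded, so for rational input all prices are rational numbers of polynomial size.
\end{proof}

\appendix

\section{Lower Bound}\label{app:lower}

We record an elementary example that limits any guarantee stated in terms of $\PLP$.

\begin{lemma}
For every $k\ge4$ there is an instance with $k$ demands such that $\PLP\le2$, $P^*=\Omega(\log k/\log\log k)$ and $\opt\ge\log_2(k+1)$.
\end{lemma}
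\begin{proof}
Take the complete graph on $n=k+1$ vertices, fix a vertex $s$, and create a demand $(s,t)$ for every $t\ne s$. Let $x_e=1/(n-2)$ for every edge, and spread each demand evenly over its $n-2$ paths with two edges. These paths are edge-disjoint, and every vertex has fractional degree $(n-1)/(n-2)\le2$. So $\PLP\le2$.

A subgraph of poise $P$ has at most $\sum_{i=0}^PP^i$ vertices within distance $P$ of $s$. This number must be at least $n$, which gives the bound on $P^*$. In a schedule, the number of vertices that know the message of $s$ at most doubles in each step, which gives the bound on $\opt$.
\end{proof}

\section{Omitted Proof of Section~\ref{sec:structure}}\label{app:girth}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
When an edge is added to $K$, its endpoints are at distance at least $\sigma+1=2g$. Applying this to the last edge added on any cycle shows that $K$ is simple and has no cycle with at most $2g$ edges.

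Let $d=m^{1/g}$, and suppose that $K$ has more than $m(d+1)$ edges. Repeatedly delete a vertex of degree at most $d+1$. This removes at most $m(d+1)$ edges, so it leaves a nonempty graph in which all degrees exceed $d+1$. Run a breadth-first search from any vertex of this graph. There is no cycle with at most $2g$ edges, so every vertex at depth less than $g$ has more than $d$ neighbors at the next depth, and no two vertices at the same depth share such a neighbor. Hence there are more than $d^g=m$ vertices at depth $g$, a contradiction.
\end{proof}

\end{document}
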